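\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{\bf Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Orthogonal nets of curves in a rectangle:\\ the exact range and the optimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which boundary correspondences can be produced by two orthogonal foliations of a rectangle $I\times J$. Two increasing diffeomorphisms $f$ of $I$ and $g$ of $J$ are the bottom-to-top and left-to-right maps of an orthogonal net of $\kappa$-Lipschitz graphs if and only if $\|f-\Id\|_\infty<\kappa|J|$ and $\|g-\Id\|_\infty<\kappa|I|$. The net can be taken as smooth as $f$ and $g$, from $C^1$ to $C^\infty$. For bilipschitz targets that are uniformly close to the identity we also find its smallest possible $C^k$ size, up to constants that do not depend on the rectangle. This improves a theorem of David and Perstneva, in which $g=\Id$, $f-\Id$ is small in $C^k$, and half of the derivatives are lost.

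As an application, every quasisymmetric map of the line has a quasiconformal extension with orthogonal level curves, and every doubling probability measure on the boundary of a bounded quasidisk is the elliptic measure of an operator with a smooth scalar coefficient.
\end{abstract}

\tableofcontents

\section{Introduction}\label{S1}

We study a control problem introduced by David and Perstneva \cite{DP}: to fill a rectangle with two orthogonal families of curves whose endpoints are prescribed. Subsection \ref{S1S1} describes the problem and states the two main theorems. We compare them with \cite{DP} in Subsection \ref{S1S2}, and give an application to elliptic measure in Subsection \ref{S1S3}.

\subsection{Nets, controls, and the main statements}\label{S1S1}

Let $R=I\times J$, with $I=[0,\ell]$ and $J=[0,h]$. A \emph{net of class $C^k$}, $1\le k\le\infty$, is a pair of $C^k$ functions $r:R\to I$ and $\gamma:R\to J$ with two properties. First, $r(x,0)=x$, $\gamma(0,t)=t$, and the maps $r(\cdot,t)$ and $\gamma(x,\cdot)$ are increasing bijections of $I$ and $J$. Thus $R$ is foliated by the \emph{red curves} $t\mapsto(r(x,t),t)$, and also by the \emph{green curves} $x\mapsto(x,\gamma(x,t))$. Second, red and green curves are orthogonal wherever they meet. The red and green \emph{holonomies} of the net are
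\[
f=r(\cdot,h)\quad\text{and}\quad g=\gamma(\ell,\cdot).
\]
We always write
\[
f=\Id+\psi,\qquad g=\Id+\varphi,\qquad r(x,t)=x+p(x,t),\qquad \gamma(x,t)=t+q(x,t).
\]
We denote by $N_j(w)$ the largest sup norm of a derivative of order $j$ of $w$, and set $\|w\|_k=\sum_{j\le k}N_j(w)$.

Orthogonality means that there is a continuous function $s$ on $R$ such that
\begin{equation}\label{ode}
\partial_t r=s(r,t)\quad\text{and}\quad \partial_x\gamma=-s(x,\gamma).
\end{equation}
It vanishes on $\partial R$, because the four sides are curves of the net. Conversely, call \emph{control} any $s\in C^1(R)$ that vanishes on $\partial R$. A control defines a net by \eqref{ode}. This net is $C^k$ when $s$ is, and its holonomies are diffeomorphisms.

The problem is to find a net with given holonomies, which we call the \emph{targets}. Targets will always be increasing $C^1$ diffeomorphisms. Our solutions have the following additional properties.

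\begin{defi}\label{adapted}
A control $s$ is \emph{adapted} to $(f,g)$ when the following hold.
\begin{enumerate}
\item Its holonomies are $f$ and $g$.
\item It is of class $C^k$ for every $k\le\infty$ such that $f$ and $g$ are of class $C^k$.
\item If $\psi$ vanishes near an endpoint of $I$, then $s$ vanishes near the corresponding vertical side. If $f,g\in C^k$ and $\psi$ vanishes at that endpoint with its derivatives of order $\le k$, then so does $s$ along that side. The same holds for $\varphi$ and the horizontal sides.
\end{enumerate}
\end{defi}

In particular, if $\psi$ and $\varphi$ extend by $0$ to $C^k$ functions on $\R$, the net extends by straight lines to a $C^k$ net in the plane, as required in \cite{DP}.

Theorem 1.1 of \cite{DP} treats the case where $h\le\ell=1$, $g=\Id$, and $\psi\in C^k(\R)$, $k\ge2$, is supported in $I$ with $N_k(\psi)\le\eps(k,h)$. It gives a net of $10^{-1}$-Lipschitz graphs, of class $C^{k'}$ with $k'=\lfloor k/2\rfloor$, and of size at most $Ch^{-k'-1}N_k(\psi)^{1/2}$ in that class. Our first theorem describes all the targets that can be reached.

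\begin{thm}\label{t1}
Let $\kappa>0$, and let $f$ and $g$ be increasing $C^1$ diffeomorphisms of $I$ and $J$. There is a net with holonomies $(f,g)$, all of whose curves are $\kappa$-Lipschitz graphs, if and only if
\begin{equation}\label{range}
\|\psi\|_0<\kappa|J|\quad\text{and}\quad\|\varphi\|_0<\kappa|I|.
\end{equation}
When \eqref{range} holds, there is such a net that comes from a control adapted to $(f,g)$. In particular it is of class $C^k$, $1\le k\le\infty$, whenever $f$ and $g$ are.
\end{thm}

The second theorem gives the size of the best net. By dilation and symmetry we may assume that $h=1\le\ell$. Set $\delta=\|\psi\|_0+\|\varphi\|_0$, and let $\nu$ be the smallest nonnegative number such that
\begin{equation}\label{nu}
\Big|\int_I\psi+\int_J\varphi\Big|\le\ell\nu^2
\quad\text{and}\quad
\Big|\int_A\psi\Big|\le\nu+|A|\nu^2\ \text{ for all intervals }A\subset I.
\end{equation}
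Notice that $\nu\le\delta^{1/2}$.

\begin{thm}\label{t2}
Let $R=[0,\ell]\times[0,1]$ with $\ell\ge1$.

\textup{(a)} Every net of class $C^k$, $1\le k<\infty$, with holonomies $(f,g)$ satisfies
\[
\|p\|_k+\|q\|_k\ge\tfrac15\big(\|\psi\|_k+\|\varphi\|_k+\nu\big).
\]

\textup{(b)} There are absolute constants $\eps_0>0$ and $C$ such that, if $\delta\le\eps_0$, there is a control $s$ adapted to $(f,g)$ with $\|s\|_0\le C(\delta+\nu)$. For each $1\le k<\infty$, if $f$ and $g$ are $C^k$ and $M$-bilipschitz, this control satisfies
\[
\|s\|_k+\|p\|_k+\|q\|_k\le C(k,M)\big(\|\psi\|_k+\|\varphi\|_k+\nu\big).
\]
None of the constants depends on $\ell$.
\end{thm}

\subsection{Some remarks}\label{S1S2}

\begin{rem}[\bf About the questions of David and Perstneva]
It is asked in \cite[Remarks 1.6 and 1.7]{DP} whether derivatives must be lost, whether there is a $C^\infty$ version (a question of De Lellis), and whether both holonomies can be prescribed. The last question is solved in \cite[Section 11]{DP} when $\psi$ and $\varphi$ each have an interior zero of order $k$. Theorem \ref{t1} answers all three. The regularity that we get is optimal, since $f$ and $g$ are restrictions of $r$ and $\gamma$.
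\end{rem}

\begin{rem}[\bf About the square root and the power of $|J|$]
Return to the setting of \cite{DP}, with $k\ge1$, and assume only that $N_0(\psi)\le\eps_0h$ and $N_1(\psi)\le1/2$. After a dilation by $h^{-1}$, Theorem \ref{t2} gives a net with slopes at most $C(N_0(\psi)/h)^{1/2}$ and
\[
N_k(p)+N_k(q)\le C_k\big(N_k(\psi)+h^{\frac12-k}N_0(\psi)^{1/2}\big).
\]
Conversely, if a net extends by straight lines to a $C^k$ net, the lower derivatives of $p$ and $q$ are controlled by those of order $k$, and part (a) gives
\[
N_k(p)+N_k(q)\ge c_k\Big(N_k(\psi)+h^{\frac12-k}\Big|\int\psi\Big|^{1/2}\Big).
\]
So the square root is necessary, as suspected in \cite[Remark 1.5]{DP}, and the optimal power of $h$ in the $C^k$ estimate is $\frac12-k$. By Theorem \ref{t1} the slopes alone can be kept linear in $\psi$. The square root is then paid in the spacing of the curves.
\end{rem}

\begin{rem}[\bf About large targets]
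Every pair of targets satisfies \eqref{range} when $\kappa=\max(\ell/h,h/\ell)$, so every pair is reached, in any rectangle. Remark 1.2 of \cite{DP} proposes to treat a large $f$ by stacking thin rectangles; \eqref{range} shows how far this, or any other method, can go with a given slope. For large targets we also get uniform bounds (Proposition \ref{unif}). They come from compactness, and we do not determine how they depend on the shape of $R$.
\end{rem}

\begin{rem}[\bf About related control results]
Exact controllability on groups of $C^\infty$ diffeomorphisms was proved by Agrachev and Caponigro \cite{AC} for families of vector fields that are stable under multiplication by functions, and by Abdelgalil and Georgiou \cite{AG} for gradient fields on closed manifolds. These results concern a single flow and use Nash--Moser arguments. A factorization theorem of Tsuboi plays a similar role in \cite[Section 12]{DP}. We use none of them. Our method is planar, and we prove nothing about the multidimensional problem announced in \cite{DP}.
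\end{rem}

\subsection{Motivation: quasiconformal maps and elliptic measure}\label{S1S3}

Beurling and Ahlfors \cite{BA} showed that the primitive of a doubling measure on $\R$ extends to a quasiconformal map of the upper half-plane $\R^2_+$. Caffarelli, Fabes and Kenig \cite{CFK} used this to construct operators $-\dv A\nabla$ with singular elliptic measure. Their coefficient $A$ is a matrix. It is harder to prescribe the elliptic measure with a scalar coefficient, because the level curves of the map must then be orthogonal.

Scalar operators whose elliptic measure is equivalent to Hausdorff measure were built by David and Mayboroda \cite{DM} for a Cantor set, and by Perstneva \cite{P} for Koch-type snowflakes. A companion paper to \cite{DP}, which we know only from its description in \cite[Subsection 1.3]{DP}, treats domains bounded by a Reifenberg flat curve with small constant. It obtains an elliptic measure equivalent to any given measure with a sufficiently good doubling constant. With large targets and two holonomies at our disposal, we can remove both smallness assumptions and replace equivalence by equality.

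\begin{thm}\label{t3}
Let $\mu$ be a doubling measure on $\R$, and $F(x)=\int_0^xd\mu$. There is a quasiconformal $C^\infty$ diffeomorphism $(u,v)$ of $\R^2_+$, with boundary values $(F,0)$, such that $\nabla u\cdot\nabla v=0$. The function $a=|\nabla u|/|\nabla v|$ satisfies $C^{-1}\le a\le C$ and $|\nabla^ka(x,t)|\le C_kt^{-k}$, where $C$ and the $C_k$ depend only on the doubling constant. Moreover $\mu$ is the elliptic measure of $-\dv(a\nabla)$ with pole at infinity.
\end{thm}

\begin{cor}\label{c4}
Let $\Omega\subset\R^2$ be a bounded quasidisk, $X_0\in\Omega$, and $\mu$ a probability measure on $\partial\Omega$. There is $a\in C^\infty(\Omega)$, bounded above and below by positive constants, such that $\mu$ is the elliptic measure of $-\dv(a\nabla)$ with pole $X_0$, if and only if $\mu$ is doubling on $\partial\Omega$.
\end{cor}

The paper is organized as follows. Section \ref{S2} contains preliminaries, the proof of Theorem \ref{t2}(a), and an outline of the construction. Sections \ref{S3}--\ref{S5} prove Theorem \ref{t2}(b). We deduce Theorem \ref{t1} in Section \ref{S6}, and Theorem \ref{t3} and its corollary in Section \ref{S7}.

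\section{First steps and an outline of the construction}\label{S2}

\subsection{Standard estimates and insertion of a control}

Exchanging the coordinates, that is, replacing $s(x,t)$ by $-s(t,x)$, exchanges the two colors. So each statement below has a transposed version. A diffeomorphism of a subinterval is always extended by the identity.

\begin{lem}\label{tame}
Let $k\ge1$, and let $U$ be an interval or a rectangle with sides of length at least $1/20$. Let $F,G$ be $M$-bilipschitz $C^k$ diffeomorphisms of $U$ that move points by at most $M$. Then, with $C=C(k,M)$,
\begin{gather*}
\|w\circ G\|_k\le C\big(\|w\|_k+\|w\|_1\|G-\Id\|_k\big),\\
\|F^{-1}-\Id\|_k+\|F\circ G-\Id\|_k\le C\big(\|F-\Id\|_k+\|G-\Id\|_k\big).
\end{gather*}
If $U$ is a rectangle of height at most $2$, $s\in C^k(U)$ vanishes on its vertical sides, and $\|s\|_1\le M$, then the red flow of $s$ satisfies $\|p\|_k\le C\|s\|_k$.
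\end{lem}

\begin{proof}
The first two estimates are the classical consequences of the chain rule and the interpolation inequalities; see \cite[Appendix A]{Ho}. For the last one, the maps $r(\cdot,t)$ are $e^{2M}$-bilipschitz. We apply the first estimate to $\partial_tp=s(x+p,t)$ at fixed $t$, and get
\[
\|p(\cdot,t)\|_k\le C\int_0^t\big(\|s\|_k+M\|p(\cdot,t')\|_k\big)\,dt'.
\]
Gronwall's lemma bounds the $x$-derivatives. The derivatives that involve $t$ are then read from the same equation, by induction on $k$.
\end{proof}

\begin{lem}\label{insert}
Let $s$ be a control in $R$, with holonomies $(f,g)$, that vanishes on a rectangle $Q\subset R$. Let $\sigma$ be a control in $Q$, with holonomies $(F,\Id)$, whose extension by $0$ is $C^1$ in $R$. Then $s$ and $s+\sigma$ have the same green curves outside $Q$. The holonomies of $s+\sigma$ are $(f\circ F,g)$ if $Q$ rests on the bottom of $R$, and $(F\circ f,g)$ if $Q$ touches the top.
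\end{lem}

\begin{proof}
A curve of $s$ that meets $Q$ crosses it along a full horizontal or vertical segment. Adding $\sigma$ replaces each horizontal segment by an arc with the same endpoints, and inserts $F$ at the beginning (or the end) of the red curves.
\end{proof}

\subsection{The mass of a target and the lower bound}

The \emph{mass} of an increasing homeomorphism $F$ of an interval is $m(F)=\int(F-\Id)$. Comparing areas, we see that $m(F^{-1})=-m(F)$. If the interval has length at most $2$ and $\|E-\Id\|_1\le1/2$, then
\begin{equation}\label{masscomp}
m(E\circ F),\ m(F\circ E)\ =\ m(E)+m(F)+O\big(\|E-\Id\|_1\|F-\Id\|_0\big).
\end{equation}
For $E\circ F$ this is the mean value theorem, and for $F\circ E$ we take inverses.

Now consider any net of class $C^1$. We compute $\iint_Rs$ by changing variables along the red curves, and then along the green ones. This gives
\[
\iint_R p_t(1+p_x)=\iint_Rs=-\iint_Rq_x(1+q_t),
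\]
or in other words
\begin{equation}\label{law}
m(f)+m(g)=-\iint_R(p_xp_t+q_xq_t).
\end{equation}
This is an exact form of the obstruction to linearization noticed in \cite[Remark 1.4]{DP}.

\begin{proof}[Proof of Theorem \ref{t2}\textup{(a)}]
Clearly $\|\psi\|_k\le\|p\|_k$ and $\|\varphi\|_k\le\|q\|_k$. So it is enough to show that $\nu\le4S$, where $S=\|p\|_1+\|q\|_1$. If $S\ge1$, then $\nu\le\delta^{1/2}\le S$. Suppose that $S<1$. By \eqref{law}, $|m(f)+m(g)|\le\ell S^2$. Let $A=[x_1,x_2]\subset I$, and let $\Sigma$ be the union of the red curves that start in $A$. The same changes of variables give
\begin{align*}
\iint_\Sigma s&=\int_A\psi+\iint_{A\times J}p_xp_t,\\
\iint_{A\times J}s&=-\int_J\big(q(x_2,t)-q(x_1,t)\big)\,dt-\iint_{A\times J}q_xq_t.
\end{align*}
The symmetric difference of $\Sigma$ and $A\times J$ has area at most $2S$, and $|s|\le S$. Hence $|\int_A\psi|\le2S+2S^2+|A|S^2$, and \eqref{nu} holds for $4S$.
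\end{proof}

\subsection{An outline of the construction}

If we draw the red curves by interpolating between $\Id$ and $f$, we get the right red holonomy and a wrong green one. The key point is that the error is $C^\infty$, however rough $f$ is, and that to first order it depends only on $m(f)$ (Section \ref{S3}).

In Section \ref{S4} we put four such blocks around a central square, so that each one corrects the error made by the previous one. The error that comes back after a full turn is a compact function of the error that we started with. Schauder's theorem closes the loop, up to one scalar equation imposed by \eqref{law}, and the central square takes care of that equation. This settles the case of a nearly square rectangle.

In Section \ref{S5} we cut a long rectangle into such cells and let the green curves carry mass from one cell to the next. Only the sup norm of the targets needs to be small for all this. So for Theorem \ref{t1} it is enough to reach the targets approximately, in the sup norm, which we do in Section \ref{S6} by steering finitely many red curves.

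\section{A cutting lemma and two kinds of blocks}\label{S3}

The first lemma is a form of the usual fragmentation of diffeomorphisms, and plays the role of the curtain trick of \cite[Section 3]{DP}. We cut off the derivative of $\psi$, because $f'$ may be very small.

\begin{lem}\label{cut}
Let $A\subset A'\subsetneq I$ be compact intervals. Assume that each endpoint of $A'$ is either an interior point of $I$ outside $A$, or an endpoint of both $I$ and $A$. There is a linear operator $\psi\mapsto\psi^\flat$ such that $\psi^\flat=\psi$ on $A$, $\psi^\flat=0$ outside $A'$, $\int\psi^\flat=0$, and $\|\psi^\flat\|_k\le C_k\|\psi\|_k$ for $k\ge0$. If $f=\Id+\psi$ is a target and $\delta=\|\psi\|_0$ is small enough, then $f^\flat=\Id+\psi^\flat$ is a target with
$\min(f',\frac12)\le(f^\flat)'\le\max(f',2)$, and
\begin{equation}\label{cutmass}
\Big|\int_B(\psi-\psi^\flat)(\psi^\flat)'\Big|\le C\delta^2\quad\text{for every interval }B\subset I.
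\end{equation}
The constants depend only on the relative position and the lengths of $A$ and $A'$.
\end{lem}

\begin{proof}
Choose smooth functions $\theta,\wt\theta,\beta$ on $I$ that vanish outside $A'$, such that $0\le\theta\le1$, $\theta=1$ on $A$, $\wt\theta=1$ near the support of $\theta$, $\beta=0$ near the support of $\theta$, and $\int\beta=1$. Pick $x_0\in A$ and set
\[
\psi^\flat(x)=\wt\theta(x)\Big(\theta(x)\psi(x)-\int_{x_0}^x\theta'\psi\Big)-c\,\beta(x),
\]
where $c=O(\delta)$ is chosen so that $\int\psi^\flat=0$. The first assertions are clear. Next $(\psi^\flat)'=\theta\psi'+\varrho$, where $|\varrho|\le C\delta$ and $\varrho$ vanishes on the support of $\theta$ and outside $A'$. This gives the bounds on $(f^\flat)'$. Finally
\[
(\psi-\psi^\flat)(\psi^\flat)'=\tfrac12\theta(\psi^2)'+\psi\varrho-\tfrac12\big((\psi^\flat)^2\big)',
\]
and \eqref{cutmass} follows by integration by parts.
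\end{proof}

The remaining factor $\wh f=f\circ(f^\flat)^{-1}$ is the identity on $f(A)$ and equals $f$ outside $A'$. By a change of variables and \eqref{cutmass},
\begin{equation}\label{rest}
m(\wh f)=\int(\psi-\psi^\flat)\big(1+(\psi^\flat)'\big)=m(f)+O(\delta^2).
\end{equation}

Fix a smooth nondecreasing function $\chi_0$ on $[0,1]$, equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. For an interval $B$, let $\chi_B$ be its affine copy on $B$. Given a rectangle $Q=A\times B$ and a target $f=\Id+\psi$ on $A$, we take $\chi=\chi_B$ and define $s$ by
\begin{equation}\label{block}
H(y,t)=\big(y+\chi(t)\psi(y),\,t\big),\qquad s\circ H(y,t)=\chi'(t)\psi(y).
\end{equation}
The map $H$ is a diffeomorphism of $Q$, because $1+\chi\psi'=1-\chi+\chi f'>0$. We call $s$ the \emph{red block} with datum $f$. Its transposed version is a \emph{green block}. The same red curves are used in \cite[Lemma 2.3]{DP} for antisymmetric $\psi$. What we need in addition is an estimate on the green holonomy for general $\psi$.

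\begin{lem}\label{red}
Suppose that the sides of $Q$ have lengths in $[\frac13,2]$ and that $\delta=\|\psi\|_0\le1$.

\textup{(i)} The red block is a control with red holonomy $f$. It vanishes on the lower and upper thirds of $Q$, and $\|s\|_0\le C\delta$. If $f$ is $C^k$ and $M$-bilipschitz, then $s$ is $C^k$ and $\|s\|_k\le C(k,M)\|\psi\|_k$. If $\psi$ vanishes near an endpoint of $A$, or to order $k$ at that point, then so does $s$ along the corresponding side.

\textup{(ii)} The green holonomy is $\Id+\mathcal T\psi$, where $\mathcal T\psi$ is $C^\infty$, is supported in the middle third of $B$, and satisfies
\begin{equation}\label{smooth}
\big\|\mathcal T\psi+m(f)\chi'\big\|_j\le C_j\delta^2\quad\text{for all }j\ge0,
\end{equation}
with $C_j$ depending only on $j$. The map $\mathcal T$ is continuous for the $C^1$ norms.
\end{lem}

\begin{proof}
The red curves are $t\mapsto H(y,t)$, and (i) follows from \eqref{block} and Lemma \ref{tame}.

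For (ii) we write the green curves in the coordinates $(y,t)$. Along such a curve, $dt=-s\,dx$ and $dx=(1+\chi\psi')\,dy+s\,dt$. So the curve is a graph over $y$, and
\[
\frac{dt}{dy}=V(y,t):=-\frac{\chi'(t)\psi(y)\big(1+\chi(t)\psi'(y)\big)}{1+\chi'(t)^2\psi(y)^2}.
\]
The function $V$ is only continuous in $y$, but it is $C^\infty$ in $t$, and it vanishes for $t$ outside the middle third of $B$. Set $W(y)=1+|\psi'(y)|$. Then $\int_AW\le\int_A(2+f')\le6$, and, with norms taken in the variable $t$,
\[
\|V(y,\cdot)\|_j\le C_j\delta\,W(y),\qquad
\big\|V(y,\cdot)+\chi'\psi(y)\big(1+\chi\psi'(y)\big)\big\|_j\le C_j\delta^3W(y).
\]
Let $\tau(y,t)$ be the solution that starts from $t$ at the left endpoint of $A$. It is $C^\infty$ in $t$, and Gronwall's lemma gives $\|\tau(y,\cdot)-\Id\|_j\le C_j\delta$. Since $H$ is the identity on the vertical sides,
\[
\mathcal T\psi(t)=\int_AV(y,\tau(y,t))\,dy.
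\]
If we replace $\tau(y,t)$ by $t$ here, we make an error in $C^j$ of at most
\[
C_j\int_A\|V(y,\cdot)\|_{j+1}\,\|\tau(y,\cdot)-\Id\|_j\,dy\le C_j\delta^2 .
\]
Up to another error of the same size, what remains is $-\chi'\int_A\psi-\chi\chi'\int_A\psi\psi'$. The last integral vanishes, and we get \eqref{smooth}. Finally, $V$ and its $t$-derivatives depend continuously on $\psi\in C^1$ in the sup norm, and so $\mathcal T$ is continuous.
\end{proof}

By \eqref{smooth}, the masses of the two holonomies of a red block cancel to first order. The next block creates a small total mass of either sign. It replaces the commutators of \cite[Section 5]{DP}. Using a second order term to reach a direction missed by the linearization is a classical device in control theory \cite[Chapter 8]{Co}.

\begin{lem}\label{source}
Let $Q$ be a square of side $1/3$. There are $C^\infty$ controls $s_\lambda$, $|\lambda|\le1$, supported in a fixed compact subset of the interior of $Q$ and depending continuously on $\lambda$ in $C^\infty$, such that $\|s_\lambda\|_j\le C_j|\lambda|^{1/2}$ and whose holonomies satisfy
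\[
\|f^\lambda-\Id\|_j+\|g^\lambda-\Id\|_j\le C_j|\lambda|,\qquad m(f^\lambda)+m(g^\lambda)=\lambda+O(|\lambda|^{3/2}).
\]
\end{lem}

\begin{proof}
Take $s=\zeta\phi_{xt}$, where $\phi$ is smooth and compactly supported inside $Q$, and $0\le\zeta\le1$. The net depends smoothly on $\zeta$, and in every $C^j$ norm
\[
p=\zeta\phi_x+O(\zeta^2),\qquad q=-\zeta\phi_t+O(\zeta^2).
\]
Since $\nabla\phi=0$ on $\partial Q$, both holonomies are $\Id+O(\zeta^2)$. By \eqref{law}, the sum of their masses is $\zeta^2\mathcal Q(\phi)+O(\zeta^3)$, where $\mathcal Q(\phi)=-\iint\phi_{xt}\Delta\phi$. If $\phi=\phi_0\cos(n(x\mp t))$, then $n^{-4}\mathcal Q(\phi)$ tends to $\pm\iint\phi_0^2$ as $n\to\infty$. So we can fix $\phi^\pm$ with $\mathcal Q(\phi^\pm)=\pm1$, and take $s_\lambda=|\lambda|^{1/2}\phi^\pm_{xt}$, where $\pm$ is the sign of $\lambda$.
\end{proof}

\section{We close a loop of four blocks}\label{S4}

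\begin{prop}\label{cell}
Let $R=[0,w]\times[0,1]$ with $1\le w\le2$, and set $m_0=m(f)+m(g)$. There is an absolute constant $\eps_1>0$ such that, if $\delta=\|\psi\|_0+\|\varphi\|_0\le\eps_1$, there is a control $s$ adapted to $(f,g)$ with $\|s\|_0\le C(\delta+|m_0|^{1/2})$. When $f$ and $g$ are $C^k$ and $M$-bilipschitz, it satisfies
\[
\|s\|_k\le C(k,M)\big(\|\psi\|_k+\|\varphi\|_k+|m_0|^{1/2}\big).
\]
In addition, $s$ vanishes on the squares of side $1/9$ in the two lower corners of $R$.
\end{prop}

\begin{proof}
Cut $I$ and $J$ into thirds $I_1,I_2,I_3$ and $J_1,J_2,J_3$, in increasing order. We tile $R$ with $Q_0=I_2\times J_2$ and
\begin{align*}
Q_1&=(I_1\cup I_2)\times J_1,& Q_2&=I_3\times(J_1\cup J_2),\\
Q_3&=(I_2\cup I_3)\times J_3,& Q_4&=I_1\times(J_2\cup J_3);
\end{align*}
see Figure \ref{pin}. We shall put red blocks in $Q_1$ and $Q_3$, green blocks in $Q_2$ and $Q_4$, and a control $s_\lambda$ from Lemma \ref{source} in the middle of $Q_0$. (The two colors are also alternated, on a $2\times2$ checkerboard, in \cite[Section 11]{DP}.)

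\begin{figure}[h]
\centering
\begin{picture}(150,150)
\put(0,0){\framebox(100,50){$Q_1$ (red)}}
\put(100,0){\framebox(50,100){\shortstack{$Q_2$\\(green)}}}
\put(50,100){\framebox(100,50){$Q_3$ (red)}}
\put(0,50){\framebox(50,100){\shortstack{$Q_4$\\(green)}}}
\put(50,50){\framebox(50,50){$Q_0$}}
\end{picture}
\caption{The five blocks}\label{pin}
\end{figure}

Call $f_i$ and $g_i$ the holonomies of the block in $Q_i$. The maps $f_4,f_0,f_2$ are supported in $I_1,I_2,I_3$ respectively, and $g_1,g_0,g_3$ in $J_1,J_2,J_3$. Following the curves through the tiling, we see that the holonomies of the whole net are
\begin{equation}\label{total}
f_3\circ f_0\circ f_2\circ f_4\circ f_1\quad\text{and}\quad g_2\circ g_1\circ g_0\circ g_3\circ g_4.
\end{equation}

\smallskip\noindent\emph{The loop.}
We first cut the targets. Let $F_1=f^\flat$ be given by Lemma \ref{cut} with $A=[0,\frac{4w}9]$ and $A'=[0,\frac{5w}9]$, and set $F_3=f\circ F_1^{-1}$. Let $G_4=g^\flat$, with $A=[\frac59,1]$ and $A'=[\frac49,1]$, and set $G_2=g\circ G_4^{-1}$. For small $\delta$, the maps $F_1,F_3,G_4,G_2$ are the identity near $I_3,I_1,J_1,J_3$ respectively. They move points by at most $C\delta$, and by \eqref{rest} the sum of their masses is $m_0+O(\delta^2)$.

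Set $\Lambda=K(\delta^2+|m_0|)$ and $\rho=\delta+\Lambda$, where the absolute constant $K$ will be chosen first, and then $\eps_1$. Since $|m_0|\le2\delta$, $\rho$ is as small as we want. Until we choose $K$, no constant depends on it. Let $\mathcal X$ be the set of pairs $(\eta,\lambda)$, where $|\lambda|\le\Lambda$ and $\eta\in C^1(I)$ is supported in the middle third of $I_1$, with $\int\eta=0$ and $\|\eta\|_1\le\Lambda$. This is a closed bounded convex subset of $C^1(I)\times\R$.

Given $(\eta,\lambda)\in\mathcal X$, we put $s_\lambda$ in $Q_0$, so that $f_0=f^\lambda$ and $g_0=g^\lambda$. Then we define the four other blocks, one after the other:
\begin{equation}\label{loop}
\begin{array}{lll}
\text{in }Q_1,&\text{the datum }f_1=(\Id+\eta)^{-1}\circ F_1&\text{produces }g_1;\\[2pt]
\text{in }Q_2,&\text{the datum }g_2=G_2\circ g_0^{-1}\circ g_1^{-1}&\text{produces }f_2;\\[2pt]
\text{in }Q_3,&\text{the datum }f_3=F_3\circ f_2^{-1}\circ f_0^{-1}&\text{produces }g_3;\\[2pt]
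\text{in }Q_4,&\text{the datum }g_4=g_3^{-1}\circ G_4&\text{produces }f_4=:\Id+\eta^*.
\end{array}
\end{equation}
If $\eta^*=\eta$, the maps in \eqref{total} are $F_3\circ F_1=f$ and $G_2\circ G_4=g$, as desired.

\smallskip\noindent\emph{The fixed point.}
We apply Lemma \ref{red} to the lines of \eqref{loop} in order. The four data move points by at most $C\rho$, and
\begin{equation}\label{by}
\|E-\Id\|_j\le C_j\rho\quad\text{for }E\in\{f_0,g_0,g_1,f_2,g_3,f_4\}\text{ and }j\ge0.
\end{equation}
By \eqref{masscomp} and \eqref{smooth}, the following hold modulo $O(\rho^2)$:
\begin{align*}
m(f_1)&=m(F_1), & m(g_2)&=m(G_2)-m(g_0)+m(f_1),\\
m(f_3)&=m(F_3)-m(f_0)+m(g_2), & m(g_4)&=m(G_4)+m(f_3).
\end{align*}
We add these relations and use Lemma \ref{source}; we get $m(g_4)=m_0-\lambda+O(\rho^2+\Lambda^{3/2})$. Set $\beta=\chi_{I_1}'$, which has integral $1$. By \eqref{smooth} in $Q_4$,
\begin{equation}\label{return}
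\Big|\lambda-\int\eta^*\Big|\le|m_0|+C(\rho^2+\Lambda^{3/2}),\qquad
\Big\|\eta^*-\Big(\int\eta^*\Big)\beta\Big\|_2\le C\rho^2.
\end{equation}
Choose $K$ so that $|m_0|+2C\delta^2\le\Lambda/2$, and then $\eps_1$ so that $C(2\Lambda^2+\Lambda^{3/2})\le\Lambda/2$. Both right-hand sides in \eqref{return} are now at most $\Lambda$. Hence
\[
\Theta(\eta,\lambda)=\Big(\eta^*-\Big(\int\eta^*\Big)\beta,\ \lambda-\int\eta^*\Big)
\]
maps $\mathcal X$ to itself. It is continuous, by Lemmas \ref{red} and \ref{source} and because composition and inversion are continuous on $C^1$ diffeomorphisms. Its image is relatively compact, by the $C^2$ bound in \eqref{return}. So Schauder's theorem gives a fixed point. There $\int\eta^*=0$, and hence $\eta^*=\eta$.

\smallskip\noindent\emph{Regularity and estimates.}
At the fixed point $\Id+\eta=f_4$. So each datum in \eqref{loop} is the composition of one of $F_1,G_2,F_3,G_4$ with $C^\infty$ maps that satisfy \eqref{by}. The four data are therefore as smooth as $f$ and $g$. By Lemmas \ref{tame} and \ref{cut} they are $C(M)$-bilipschitz, and their distance to $\Id$ in $C^k$ is at most $C(k,M)(\|\psi\|_k+\|\varphi\|_k+\rho)$.

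Each datum is the identity near the endpoint of its interval that is interior to $I$ or $J$. So each block vanishes near those of its sides that are interior to $R$, and the blocks glue into a control $s$ with the required smoothness. Since $\rho\le C\delta$ and $\Lambda^{1/2}\le C(\delta+|m_0|^{1/2})$, the estimates follow from Lemmas \ref{red} and \ref{source}.

Near the left side of $R$, $s$ vanishes outside $Q_1$, and $f_1=f$ near $0$. The three other sides are similar, so Lemma \ref{red}(i) shows that $s$ is adapted. Finally the two lower corner squares lie in the lower third of $Q_1$ and in the right third of $Q_2$, where $s=0$.
\end{proof}

\section{We carry mass along a long rectangle}\label{S5}

We now prove Theorem \ref{t2}(b). Set $\bar\nu=\nu+\delta$, which is as small as we want because $\nu\le\delta^{1/2}$. Let $n=\lfloor\ell\rfloor$ and $x_j=j\ell/n$. The $n$ cells $R_j=[x_{j-1},x_j]\times J$ have width between $1$ and $2$.

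\smallskip\noindent\emph{Junctions.}
For $0<j<n$, let $\psi_j^\flat$ be given by Lemma \ref{cut}, where $A$ and $A'$ are centered at $x_j$ and have radii $1/40$ and $1/20$. Set
\[
\Psi=\sum_j\psi_j^\flat,\qquad F=\Id+\Psi,\qquad \wh f=f\circ F^{-1}.
\]
Then $\wh f$ is the identity near $x_j$ for $0<j<n$, and $\wh f=f$ near $0$ and $\ell$. Put $\Sigma_j=\int_0^{x_j}(\wh f-\Id)$. We change variables by $F$, use the fact that $\psi-\Psi$ vanishes between $x_j$ and $F^{-1}(x_j)$, and apply \eqref{cutmass}. For $i<j$ this gives
\[
\Sigma_j-\Sigma_i=\int_{x_i}^{x_j}(\psi-\Psi)(1+\Psi')
=\int_{x_i}^{x_j}\psi-\int_{x_i}^{x_j}\Psi+O\big((j-i)\delta^2\big).
\]
Each $\psi_j^\flat$ has integral $0$. So the integral of $\Psi$ is $O(\delta)$, and it vanishes when $(i,j)=(0,n)$. By \eqref{nu}, for some absolute constant $C_1$,
\begin{equation}\label{sums}
|\Sigma_j-\Sigma_i|\le C_1\big(\bar\nu+|j-i|\,\bar\nu^2\big),\qquad |\Sigma_n+m(g)|\le C_1n\bar\nu^2.
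\end{equation}

\smallskip\noindent\emph{The mass carried by the green curves.}
We claim that there are numbers $c_0=0$, $c_1,\dots,c_{n-1}$, $c_n=m(g)$ such that
\begin{equation}\label{carry}
|c_j|\le C\bar\nu\quad\text{and}\quad|\Sigma_j-\Sigma_{j-1}+c_j-c_{j-1}|\le C\bar\nu^2.
\end{equation}
Indeed let $Y_j=\min_i\big(\Sigma_i+C_1|j-i|\,\bar\nu^2\big)$. Then $|Y_j-Y_{j-1}|\le C_1\bar\nu^2$, and $0\le\Sigma_j-Y_j\le C_1\bar\nu$ by \eqref{sums}. The number $Z=\Sigma_n+m(g)-Y_n+Y_0$ satisfies both $|Z|\le2C_1n\bar\nu^2$ and $|Z|\le C\bar\nu$. So we can take
\[
c_j=Y_j-Y_0+\frac jnZ-\Sigma_j.
\]

\smallskip\noindent\emph{The control.}
Set $G_j=\Id+c_j\chi_0'$ for $0\le j<n$, and $G_n=g$. Thus $m(G_j)=c_j$. In $R_j$ we use the targets $\wh f$ (restricted to $[x_{j-1},x_j]$) and $G_j\circ G_{j-1}^{-1}$. They move points by at most $C\bar\nu$. By \eqref{masscomp} and \eqref{carry}, the sum of their masses is $O(\bar\nu^2)$. So Proposition \ref{cell} applies. The controls that it gives vanish near the common sides of the cells, and together they form a control in $R$ with holonomies $(\wh f,g)$.

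This control vanishes on the squares $S_j=[x_j-\frac1{18},x_j+\frac1{18}]\times[0,\frac19]$, $0<j<n$. In $S_j$ we insert the control given by Proposition \ref{cell}, after a dilation by $9$, for the targets $(\Id+\psi_j^\flat,\Id)$. These have total mass $0$, and the inserted control vanishes near $\partial S_j$. By Lemma \ref{insert}, the resulting control $s$ has holonomies $(\wh f\circ F,g)=(f,g)$.

The control $s$ is adapted. Indeed $\wh f=f$ near the ends of $I$, and near the ends of $J$ the green target of $R_j$ is $\Id$ for $j<n$, and $g$ for $j=n$. Proposition \ref{cell} gives $\|s\|_0\le C\bar\nu$.

Suppose that $f$ and $g$ are $C^k$ and $M$-bilipschitz, and set $\mathcal N=\|\psi\|_k+\|\varphi\|_k+\nu$. By Lemmas \ref{tame} and \ref{cut}, all the targets that we used are $C(M)$-bilipschitz and lie within $C(k,M)\mathcal N$ of $\Id$ in $C^k$. Hence $\|s\|_k\le C(k,M)\mathcal N$, and in particular $\|s\|_1\le C(M)$. Lemma \ref{tame} then bounds $\|p\|_k$.

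For $q$ we must check that nothing accumulates along the rectangle. By Lemma \ref{insert}, $\gamma(x_j,\cdot)=\Gamma_j\circ G_j$ for $0\le j<n$, where $\Gamma_j$ is the green flow across the left half of $S_j$, and $\Gamma_0=\Id$. So $\|\gamma(x_j,\cdot)-\Id\|_k\le C(k,M)\mathcal N$, uniformly in $j$. On $R_{j+1}$, we obtain $\gamma$ by composing $\gamma(x_j,\cdot)$ with the green flow of $s$ in $R_{j+1}$, and Lemma \ref{tame} gives $\|q\|_k\le C(k,M)\mathcal N$. This proves Theorem \ref{t2}.\qed

\section{We reach all the admissible targets}\label{S6}

We return to $R=[0,\ell]\times[0,h]$ and prove Theorem \ref{t1}. The necessity of \eqref{range} is easy. We have $\psi(x)=\int_0^hs(r(x,t),t)\,dt$, where the integrand is continuous, bounded by $\kappa$, and vanishes at $t=0$. So $\|\psi\|_0<\kappa h$, and similarly $\|\varphi\|_0<\kappa\ell$.

\subsection{Approximate control}

For $0<d<b$ small, consider the four disjoint strips
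\begin{align*}
K_1&=[0,\ell-b]\times[0,d],&K_2&=[\ell-d,\ell]\times[0,h-b],\\
K_3&=[b,\ell]\times[h-d,h],&K_4&=[0,d]\times[b,h].
\end{align*}
We want to keep them free for later corrections.

\begin{lem}\label{approx}
Let $f^*$ and $g^*$ be increasing homeomorphisms of $I$ and $J$ that satisfy \eqref{range}. For every small enough $b$ there is $d\in(0,b)$ with the following property. For each $\eps>0$ there is a $C^\infty$ control $s_0$, with $\|s_0\|_0<\kappa$, that vanishes near $\partial R$ and on the four strips, and whose holonomies $(\wt f,\wt g)$ satisfy $\|\wt f-f^*\|_0\le\eps$ and $\|\wt g-g^*\|_0\le\eps$.
\end{lem}

\begin{proof}
We have $\|f^*-\Id\|_0<\ell$ and $\|g^*-\Id\|_0<h$. So we can choose $\kappa_1,\kappa_2<\kappa$ such that
\begin{equation}\label{kappas}
\|f^*-\Id\|_0<\kappa_1h,\qquad\|g^*-\Id\|_0<\kappa_2\ell,\qquad\kappa_1\kappa_2<1.
\end{equation}

We first treat the red holonomy alone. For small $b$ we can choose $b'<b/2$ so that $b'<\kappa_1b/2$ and $\|f^*-\Id\|_0+2b'<\kappa_1(h-2b)$. Then take $d<b'$ so small that $(f^*)^{-1}(d)<b'$ and $f^*(\ell-d)>\ell-b'$. Let $f^-$ be a homeomorphism of $[0,b']$ equal to $f^*$ on $[0,(f^*)^{-1}(d)]$, and $f^+$ a homeomorphism of $[\ell-b',\ell]$ equal to $f^*$ on $[\ell-d,\ell]$. Then $f^*=f^+\circ f^\circ\circ f^-$, where $f^\circ$ is supported in $[d,\ell-d]$ and moves points by at most $\|f^*-\Id\|_0+2b'$. We assign to $f^-,f^\circ,f^+$ the rectangles
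\[
[0,b']\times[\tfrac b2,b],\qquad[d,\ell-d]\times[b,h-b],\qquad[\ell-b',\ell]\times[h-b,h-\tfrac b2].
\]
Their interiors do not meet the strips, and each of the three maps moves points by less than $\kappa_1$ times the height of its rectangle.

Approximate each map uniformly by a $C^\infty$ diffeomorphism that is the identity near the ends of its interval. Then use formula \eqref{block} in each rectangle, with a smooth nondecreasing $\chi$ that is constant near the ends and for which $\sup\chi'$ is close to the inverse of the height. We get a smooth control $s^r$, vanishing near $\partial R$ and on the strips, with $\|s^r\|_0<\kappa_1$ and with a red holonomy $f^r$ within $\eps/2$ of $f^*$.

We take $b'$ and $d$ small enough for the same construction to apply to $g^*$, in the rectangles
\[
[\tfrac b2,b]\times[h-b',h],\qquad[b,\ell-b]\times[d,h-d],\qquad[\ell-b,\ell-\tfrac b2]\times[0,b'].
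\]
It gives a smooth control $s^g$, vanishing near $\partial R$ and on the strips, with $\|s^g\|_0<\kappa_2$ and with a green holonomy within $\eps/2$ of $g^*$.

Now we combine the two controls. Choose interior points $y_1<\dots<y_n$ of $I$ whose images by $f^r$ cut $I$ into intervals shorter than $\eps/2$. Let $x=\xi_i(t)$ be the red curve of $s^r$ that starts from $y_i$. For small $\tau$, the tubes $\{|x-\xi_i(t)|\le\tau\}$ are disjoint. Let $\theta$ be smooth and supported in the tubes, with $0\le\theta\le1$ and $\theta=1$ on the $n$ curves. Set
\[
s_0=\theta s^r+(1-\theta)s^g.
\]
Then $\|s_0\|_0<\kappa$, and $s_0$ vanishes where it should. The $\xi_i$ are red curves of $s_0$, so $\wt f(y_i)=f^r(y_i)$ for all $i$. By monotonicity, $\|\wt f-f^r\|_0\le\eps/2$.

It remains to see that the green curves hardly notice the tubes. Let $t=\gamma(x)$ be a green curve of $s_0$, and set $z(x)=x-\xi_i(\gamma(x))$. In the $i$-th tube, $s^r(x,t)=\xi_i'(t)+O(\tau)$. So whenever $|z(x)|\le\tau$,
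\[
z'(x)=1+\xi_i'(\gamma(x))\,s_0(x,\gamma(x))\ge1-\kappa_1\kappa_2-O(\tau)\ge c,
\]
where $c=(1-\kappa_1\kappa_2)/2>0$ and $\tau$ is small. Hence the curve crosses each tube at most once, over an $x$-interval of length at most $2\tau/c$. Outside the tubes $s_0=s^g$. By Gronwall's lemma, with the Lipschitz constant of $s^g$, our curve stays within $Cn\tau$ of the green curve of $s^g$ with the same origin, and $C$ does not depend on $\tau$. We take $\tau$ so small that $Cn\tau\le\eps/2$.
\end{proof}

\subsection{End of the proof of Theorem \ref{t1}}

Let $(f^*,g^*)$ be as in Lemma \ref{approx}. Fix $b$ and $d$ as in the lemma, with $b$ smaller than $\ell/4$, $h/4$, $f^*(\ell/2)$ and $h-g^*(h/2)$. Let $\eps$ be very small, and let $s_0,\wt f,\wt g$ be given by the lemma. We shall reach every pair of targets $(f,g)$ such that
\begin{equation}\label{near}
\|f-f^*\|_0\le\eps\quad\text{and}\quad\|g-g^*\|_0\le\eps.
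\end{equation}
Taking $(f^*,g^*)=(f,g)$ will then prove the theorem. Below, $o(1)$ denotes a quantity that tends to $0$ with $\eps$, uniformly under \eqref{near}.

The map $e=\wt f^{-1}\circ f$ satisfies $|f^*(e(x))-f^*(x)|\le2\eps$, so $\|e-\Id\|_0=o(1)$. Apply Lemma \ref{cut} to $e$, with $A=[0,\ell/2]$ and $A'=[0,3\ell/4]$, and set
\[
f_1=e^\flat,\qquad f_3=f\circ f_1^{-1}\circ\wt f^{-1},\qquad\text{so that}\quad f=f_3\circ\wt f\circ f_1.
\]
The map $f_1$ is supported in $[0,3\ell/4]$ and equals $f$ near $0$. The map $f_3$ is supported in $[f(\ell/2),\ell]\subset(b,\ell]$ and equals $f$ near $\ell$. Both move points by $o(1)$. For $f_3$ this is because
\[
\|f_3-\Id\|_0=\|f-\wt f\circ f_1\|_0\le2\eps+\|f^*-f^*\circ f_1\|_0 .
\]
In the same way, cutting with $A=[h/2,h]$ and $A'=[h/4,h]$, we write $g=g_2\circ\wt g\circ g_4$. Here $g_4$ is supported in $(b,h]$, $g_2$ is supported in $[0,h-b)$, both move points by $o(1)$, and they equal $g$ near $h$ and near $0$ respectively.

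Recall that $d$ was fixed before $\eps$. So for small $\eps$ we can apply Theorem \ref{t2}(b) in each strip, after a dilation by $1/d$. We use the targets $(f_1,\Id)$ in $K_1$ and $(f_3,\Id)$ in $K_3$, and the transposed theorem with $(\Id,g_2)$ in $K_2$ and $(\Id,g_4)$ in $K_4$. The four controls have sup norm $o(1)$, because $\nu\le\delta^{1/2}$. Since they are adapted, they vanish near the long sides of the strips and near the short sides that are interior to $R$.

Let $s$ be the sum of $s_0$ and these four controls. Then $\|s\|_0<\kappa$, and by Lemma \ref{insert} the holonomies of $s$ are $f_3\circ\wt f\circ f_1=f$ and $g_2\circ\wt g\circ g_4=g$. The four corrections are as smooth as $f$ and $g$, and agree with them near the endpoints of $I$ and $J$, so $s$ is adapted. This proves Theorem \ref{t1}.\qed

\medskip
The same proof gives uniform bounds.

\begin{prop}\label{unif}
Given $R$ and $M$, there are constants $C_k=C(k,M,R)$ such that every pair of $M$-bilipschitz targets has an adapted control with
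\[
\|s\|_k\le C_k\big(1+\|\psi\|_k+\|\varphi\|_k\big)
\]
for all finite $k\ge1$ such that $f,g\in C^k$.
\end{prop}

\begin{proof}
Take $\kappa=\max(\ell/h,h/\ell)$. The pairs of increasing $M$-bilipschitz homeomorphisms form a compact set for the sup norm, and they all satisfy \eqref{range}. So finitely many neighborhoods \eqref{near} cover this set. In each of them $s_0$, $\wt f$, $\wt g$ and the strips are fixed. Lemmas \ref{tame} and \ref{cut} then bound the bilipschitz constants and the $C^k$ norms of $f_1,f_3,g_2,g_4$, and Theorem \ref{t2}(b) gives the estimate.
\end{proof}

\section{From rectangles to the half-plane}\label{S7}

\subsection{Proof of Theorem \ref{t3}}

We shall tile $\R^2_+$ with rectangles of Whitney type, define $(u,v)$ near their sides, and fill them with Proposition \ref{unif}. Let $D\ge1$ be such that $\mu(A)\le D\mu(A')$ for adjacent intervals of the same length. Each half of an interval then carries at most the fraction $D/(D+1)$ of its measure. Fix $P=2^n$, with $n\ge2$ so large that $4D^2(D/(D+1))^n\le1$. Constants, including those in the notation $\approx$, depend only on $D$ and on the number of derivatives.

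\smallskip\noindent\emph{Shelves.}
For $i,j\in\mathbb Z$, the interval $A=[iP^{-j},(i+1)P^{-j}]$ is said to be of generation $j$. We set $A^*=[(i-\frac14)P^{-j},(i+\frac54)P^{-j}]$, and
\[
(T_A,V_A)=\big(|A|,\mu(A)\big)\ \text{ if $i$ is even},\qquad
(T_A,V_A)=\big(2|A|,2D\mu(A)\big)\ \text{ if $i$ is odd}.
\]
The \emph{shelf} of $A$ is the segment $H_A=A^*\times\{T_A\}$. We will have $v=V_A$ on $H_A$, so the heights $T_A$ and the values $V_A$ must come in the same order. We claim that if $A\ne B$ and $A^*$ meets $B^*$, then, after possibly exchanging $A$ and $B$,
\begin{equation}\label{order}
T_B\ge2T_A\quad\text{and}\quad V_B\ge2V_A.
\end{equation}
If $A$ and $B$ have the same generation, they are adjacent, and we let $B$ be the odd one. Otherwise we let $B$ be the longer one. Then $A$ lies in $B$ or in one of its two neighbors, so $\mu(A)\le D(D/(D+1))^n\mu(B)$, and \eqref{order} follows from our choice of $n$.

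\smallskip\noindent\emph{Posts and cells.}
We use the vertical decomposition of this family of segments, a standard construction in computational geometry. From each end of each shelf we draw a vertical segment, upwards and downwards, until it meets another shelf. We call it a \emph{post}, and give it the generation $j$ of the shelf that it comes from. Its abscissa is an odd multiple of $P^{-j}/4$, and one checks that two different ends never have the same abscissa. So the posts are disjoint, and each of them meets exactly three shelves. Every vertical line meets one or two shelves of each generation, so these three shelves have generations $j-1$, $j$ or $j+1$. We call \emph{junction} a point where a post meets a shelf.

The shelves and posts cut $\R^2_+$ into rectangles, which we call \emph{cells}. To see this, take a point that lies on no shelf or post, and the vertical segment through it that joins the first shelf $H_A$ below to the first shelf $H_B$ above. Slide this segment to the left, or to the right, until it contains the end of a shelf. At that moment it lies in a post, and it met no post before.

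If $A$ has generation $j$, then $B$ and the two posts have generation $j$ or $j-1$. So the vertices of the cell lie in $\frac14P^{-j}\mathbb Z^2$, and its sides are at most $2P^{1-j}$. Up to translations and dilations, there are thus only finitely many cells.

\smallskip\noindent\emph{The map near the shelves and posts.}
Set $\lambda_A=\mu(A)/|A|$. For a post $W$ drawn from an end of $H_A$, set $\lambda_W=\lambda_A$, and call $x_W$ its abscissa. We have $\lambda_W\approx\lambda_B$ whenever $W$ meets $H_B$. We choose smooth increasing functions $u_A$ on $A^*$, and $v_W$ on the range of heights of $W$, such that at each junction $W\cap H_A$
\begin{equation}\label{germs}
\begin{aligned}
u_A(x)&=F(x_W)+\lambda_W(x-x_W)&&\text{for $x$ near $x_W$},\\
v_W(t)&=V_A+\lambda_A(t-T_A)&&\text{for $t$ near $T_A$}.
\end{aligned}
\end{equation}
Consecutive junctions on $H_A$ are at distance $\approx|A|$, and the increments of $F$ between them are $\approx\mu(A)$. By \eqref{order}, the same is true of the heights and the prescribed values along a post that meets $H_A$. So we can arrange that
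\begin{equation}\label{interp}
u_A'\approx v_W'\approx\lambda_A\quad\text{and}\quad|u_A^{(k)}|+|v_W^{(k)}|\le C_k\lambda_A|A|^{1-k}\quad(k\ge1)
\end{equation}
whenever $W$ meets $H_A$. For this, on each gap between two junctions, we let the derivative pass smoothly, in a small fixed portion of the gap, from its prescribed values at the ends to a constant, and we adjust that constant to get the right integral.

\smallskip\noindent\emph{The map in a cell.}
Consider a cell with bottom in $H_A$, top in $H_B$, left side in $W$ and right side in $W'$. Its targets are
\[
f=u_B^{-1}\circ u_A\quad\text{and}\quad g=v_{W'}^{-1}\circ v_W.
\]
By \eqref{germs} they are diffeomorphisms of the sides of the cell, equal to the identity near the endpoints. After a dilation by $|A|^{-1}$, they are uniformly bilipschitz and bounded in each $C^k$, by \eqref{interp}. Since there are finitely many shapes, Proposition \ref{unif} gives a $C^\infty$ control $s$, vanishing near the boundary of the cell, with $|\nabla^ks|\le C_k|A|^{-k}$ for $k\ge0$.

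Let $u$ be constant on the red curves and equal to $u_A$ on the bottom. Let $v$ be constant on the green curves and equal to $v_W$ on the left side. Then $u=u_B$ on the top and $v=v_{W'}$ on the right side. As $s=0$ near the boundary of the cell, we have
\begin{align*}
(u,v)&=\big(u_A(x),\,V_A+\lambda_A(t-T_A)\big)&&\text{near the bottom},\\
(u,v)&=\big(F(x_W)+\lambda_W(x-x_W),\,v_W(t)\big)&&\text{near the left side},
\end{align*}
and similar formulas near the two other sides. These expressions depend only on the shelf or the post, and they agree near the junctions. Therefore $(u,v)$ is $C^\infty$ on $\R^2_+$.

\smallskip\noindent\emph{Conclusion.}
By construction $\nabla u=u_x\,(1,-s)$ and $\nabla v=v_t\,(s,1)$, so the two gradients are orthogonal. In the cell above, $t\approx|A|$, and the bounds on $s$ and \eqref{interp} give $u_x\approx v_t\approx\lambda_A$ and $|\nabla^ku|+|\nabla^kv|\le C_k\lambda_A|A|^{1-k}$. This proves the estimates on $a=u_x/v_t$, and shows that the Jacobian is $\approx|\nabla u|^2+|\nabla v|^2$. In addition
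\[
v(x,t)\approx\mu([x-t,x+t])\quad\text{and}\quad|u(x,t)-F(x)|\le Cv(x,t).
\]
So $(u,v)$ extends continuously to the boundary by $(F,0)$, and it is a proper local diffeomorphism from $\R^2_+$ to itself. Hence it is a diffeomorphism, and it is quasiconformal. Its gradient is square integrable on bounded sets, since their images have finite area.

Finally $a\nabla v=(-u_t,u_x)$ is divergence free. So $v$ is a positive solution that vanishes on the boundary, that is, a Green function with pole at infinity. For $\phi\in C_c^\infty(\R^2)$, the divergence theorem gives
\begin{equation}\label{riesz}
-\iint_{\R^2_+}a\nabla v\cdot\nabla\phi=\lim_{\eps\to0}\int_\R\phi(x,\eps)\,u_x(x,\eps)\,dx=\int_\R\phi(x,0)\,d\mu(x),
\end{equation}
because the increasing functions $u(\cdot,\eps)$ converge locally uniformly to $F$. This is the identity that defines the elliptic measure with pole at infinity.\qed

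\subsection{Proof of Corollary \ref{c4}}

Let $\Phi$ be a conformal map from the unit disk onto $\Omega$, with $\Phi(0)=X_0$. The energy $\int a|\nabla U|^2$ is conformally invariant, so $\Phi$ carries the elliptic measure for $a\circ\Phi$ to the elliptic measure for $a$. Since $\Omega$ is a quasidisk, $\Phi$ extends to a quasiconformal, hence quasisymmetric, homeomorphism of the plane \cite{AIM}. So it exchanges the doubling measures on the circle and on $\partial\Omega$. We may therefore assume that $\Omega$ is the unit disk and $X_0=0$. In the disk, elliptic measures are doubling by \cite{CFMS}, which proves the necessity.

Conversely, lift $\mu$ to a $1$-periodic doubling measure on $\R$, of mass $1$ per period. We repeat the construction above with the shelves of generations $j\ge1$ only, and add the line $\{t=1\}$ as a single shelf of generation $0$, with $V=\lambda=1$. Then \eqref{order} still holds. The tiling is periodic because $P$ is even, and we make all the choices so that $u(x+1,t)=u(x,t)+1$ and $v(x+1,t)=v(x,t)$.

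The integers are not abscissas of posts, and $F$ fixes them. So we can ask that the function $u_0$ attached to the top shelf be the identity near the integers. We fill the squares $[i,i+1]\times[1,2]$ with an adapted control for the targets $(u_0,\Id)$, and extend $u$ and $v$ along the curves. They then continue smoothly by $(u,v)=(x,t)$ for $t\ge2$.

The functions $a$ and $v$ descend to the punctured disk by $z=e^{2\pi i(x+it)}$. Near the origin, $a=1$ and $v=-\frac1{2\pi}\log|z|$. Elsewhere $v$ is a solution; it has finite energy near the circle and vanishes there. So $v$ is the Green function with pole $0$. For smooth $\phi$ vanishing near $0$, the elliptic measure $\omega$ satisfies $\int\phi\,d\omega=-\int a\nabla v\cdot\nabla\phi$ (see \cite[Chapter 1]{Ke}). By the computation \eqref{riesz} over one period, this is $\int\phi\,d\mu$. Hence $\omega=\mu$.\qed

\end{document}
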